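\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Hst}{\mathrm H^{\mathrm{st}}}
\newcommand{\Kh}{\mathrm{Kh}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}

\title[Finite generation of the stable homology of links]
{The Hochschild cohomology of arc algebras and finite generation of the stable homology of links in $S^2\times S^1$}
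\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rozansky defined the stable homology of a link in $S^2\times S^1$ through the Hochschild homology of Khovanov's arc algebra $H_n$. He approximated each finite range of its degrees by the Khovanov homology of a highly twisted link in $S^3$. We study this homology in all degrees at once.

First, we compute the rational Hochschild cohomology ring of $H_n$ for every $n$. Rozansky's conjectural presentation of this ring is false as stated for $n\ge2$, and it becomes true when one index in its relations is reversed. Second, we prove that the dual of the stable homology of a link in any connected sum of copies of $S^2\times S^1$ is a finitely generated module over a polynomial ring, with coefficients in any field or in $\Z$. Hence its Poincar\'e series is a rational function and its torsion has finite exponent.
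\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The stable homology of links in a 3-sphere with handles}

Let $S^3_g$ be the connected sum of $g$ copies of $S^2\times S^1$. Let $L\subset S^3_g$ be a link which meets the $g$ belt spheres in $2n_1,\dots,2n_g$ points. At all high levels the normalized $\mathrm{SU}(2)$ Witten--Reshetikhin--Turaev invariant of $L$ is the value of a single rational function of $q$. Rozansky \cite{Ro} categorified this function for $g=1$, and Willis \cite{Wi} extended the construction to all $g$ and to all coefficient rings.

The result is the \emph{stable homology} $\Hst(L)$, also called Rozansky--Willis homology. It is bigraded, and it is an invariant of $L$ up to an overall shift. It is bounded above in homological degree and has finite rank in each such degree, but its total rank is usually infinite. Over a field we record it by the series
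\begin{equation}
P_L(t,q)=\sum_{i,j}t^iq^j\dim\Hst_{-i,-j}(L),
\end{equation}
choosing the shift so that all degrees are integers.

For the closure of a $(2n,2n)$-tangle, the main results of \cite[Theorems 6.3 and 6.8]{Ro} define $\Hst(L)$ as a Hochschild homology over the arc algebra $H_n$ and then approximate it. If $m$ full twists are added to the tangle, then the Khovanov homology of its closure in $S^3$ agrees with $\Hst(L)$ in the top $2m-1$ degrees of the complex. Each further range of degrees requires more twists, and the theorem does not relate one range to the next. In particular, it does not say whether $P_L$ is a rational function.

\subsection{The Hochschild cohomology of the arc algebras}

The basic example is the closure of the trivial braid on $2n$ strands. Its stable homology is dual to the Hochschild cohomology $\HH^\bullet(H_n)$. Rozansky conjectured \cite[Conjecture 6.10]{Ro} that over $\Q$ this graded commutative ring has generators $x_1,\dots,x_{2n}$, $a_1,\dots,a_n$ and $\theta_1,\dots,\theta_n$ of bidegrees
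\begin{equation}\label{eq:deg}
\deg x_j=q^2,\qquad \deg a_i=t^{2i}q^{-2i-2},\qquad \deg\theta_i=t^{2i-1}q^{2-2i},
\end{equation}
and that its relations are $x_j^2=0$, $x_1+\dots+x_{2n}=0$ and
\begin{equation}\label{eq:conj}
a_i\,p(x)=\theta_i\,p(x)=0\qquad\text{for homogeneous $p$ of degree $i$.}
\end{equation}

The case $n=1$ is classical, and Przytycki \cite{Pr} related it to torus links. The degree zero part is the centre of $H_n$, computed by Khovanov \cite{Kh2}; the corresponding homology of torus links was found by Sto\v si\'c \cite{St}. The quantum deformation of the Hochschild homology of $H_n$ was computed in \cite{BHPW}; for a generic parameter it vanishes in nonzero degrees. The stable homology has been shown to be functorial \cite{RSWWZ}. We know of no earlier computation of $\HH^\bullet(H_n)$ for general $n$, and of no earlier finite generation theorem for the stable homology of general links. Such a theorem cannot follow merely from the fact that $H_n$ is a symmetric algebra; see \cite{WZ}.

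\subsection{An outline of the results and the plan of the paper}

We determine the ring $\HH^\bullet(H_n)$ over $\Q$ for all $n$ (Theorem \ref{th:ring}). The conjectured generators are correct, but the degree $i$ in \eqref{eq:conj} must be replaced by $n+1-i$. This may well be the intended form of the conjecture. We then prove that the dual of $\Hst(L)$ is finitely generated over a polynomial ring in $n_1+\dots+n_g$ variables, for every $L$ and with coefficients in any field or in $\Z$ (Theorems \ref{th:fg} and \ref{th:links}). The number of variables cannot be lowered.

The proof compares the braids $\sigma_1\cdots\sigma_{2n-1}$ and $\sigma_1^{-1}\cdots\sigma_{2n-1}^{-1}$. They are isotopic in $S^2\times[0,1]$, while in a solid torus their closures have two different two-term complexes. The comparison produces $a_n$ and $\theta_n$ and reduces $n$ to $n-1$.

Several of our tools come from earlier work. The passage from bimodules to annular cobordisms is the horizontal trace of Beliakova, Putyra and Wehrli \cite{BPW}; see also \cite{QR}. The Temperley--Lieb action on the homology of cables, and the annular homology of the two braids above, are due to Grigsby, Licata and Wehrli \cite{GLW}. Gorsky and Wedrich \cite{GW} described the annular complexes of these braids. The idea of making an infinite projector bounded by taking cones of polynomial generators appears in Hogancamp's work \cite{Ho} on the categorified Jones--Wenzl projector. The passage from $\Q$ to $\Z$ uses a theorem of Ren \cite{Re} on torus links.

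Section \ref{s:bim} fixes notation, and Section \ref{s:res} states the results. In Section \ref{s:ann} we let annular cobordisms act on Hochschild cohomology. In Section \ref{s:braid} we study the two braids. Sections \ref{s:ring} and \ref{s:fg} contain the proofs of the main theorems. The Appendix constructs the classes needed over $\Z$.

\section{Tangles and bimodules}\label{s:bim}

\subsection{Flat tangles and cobordisms}

The ground ring $\kk$ is $\Z$ or a field. All objects carry a homological degree, which differentials raise by one, and a $q$-degree. We write bidegrees as monomials. The object $t^iq^jX$ is $X$ with its degrees raised by $(i,j)$, and $P(X)$ is the Poincar\'e series of a bigraded vector space.

A flat $(2m,2n)$-tangle has $2m$ bottom endpoints, $2n$ top endpoints and no crossings. The product $TT'$ is $T$ placed on top of $T'$, the identity tangle is $\one$, and $T^\vee$ is the reflection of $T$ in a horizontal line. Morphisms are linear combinations of dotted cobordisms modulo the relations of \cite{BN}: a sphere is $0$, a dotted sphere is $1$, two dots on a component give $0$, and a neck can be cut. A cobordism has $q$-degree $m+n-\chi+2\#\text{dots}$. A circle is isomorphic to $q^{-1}\kk[x]/(x^2)$.

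Let $\cup_i$ and $\cap_i$ be the elementary cup and cap, and let $U_i=\cup_i\cap_i$. A \emph{cup tangle} is a product of cups. A flat tangle without circles has the form $ww'^\vee$, where $w$ and $w'$ are cup tangles with $2k$ bottom endpoints. The number $2k$ is its \emph{through degree}, and the tangle is \emph{split} if $k=0$.

Let $\xi_j$ be the dot on the $j$-th strand of $\one$, and put $x_j=(-1)^j\xi_j$. By neck cutting, the composition of two saddles $\one\to U_i\to\one$ equals $\xi_i+\xi_{i+1}$.

\subsection{The arc algebras}

The arc algebra is $H_n=\bigoplus_{\alpha,\beta}\Hom(\alpha,\beta)$, where $\alpha$ and $\beta$ run over the crossingless matchings of $2n$ points. It is generated by the idempotents $e_\alpha$, the dots and the saddles \cite[Proposition 4.3]{Ro}. A flat $(2m,2n)$-tangle $T$ determines the $(H_n,H_m)$-bimodule $\bigoplus\Hom(\beta,T\alpha)$, which we also denote by $T$. We use the following standard facts; see \cite{Kh1} and \cite[Sections 4 and 5]{Ro}.
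\begin{itemize}
\item Cobordisms give bimodule maps, and products of tangles give tensor products of bimodules.
\item The bimodule $T$ is projective on each side, and its linear dual is $T^\vee$ up to a shift.
\item Sums of split $(2n,2n)$-tangles form a category equivalent to that of finitely generated graded projective $H_n$-bimodules.
\end{itemize}

Let $D_n$ be the bounded derived category of finitely generated graded $H_n$-bimodules. We write $\Ext(X,Y)$ for the morphisms of all bidegrees, and we set
\[
\cH(X)=\Ext(\one,X)=\HH^\bullet(H_n,X),\qquad R_n=\cH(\one)=\HH^\bullet(H_n).
\]
The ring $R_n$ is graded commutative and acts on $\cH(X)$ by precomposition. Tensoring a class $a\in R_n$ with a bimodule gives endomorphisms $aX$ and $Xa$, which are natural in $X$.

\subsection{Braids}

We normalize the complexes of the two crossings so that $\one$ is unshifted:
\[
\sigma_i^+=(\one\to tq^{-1}U_i),\qquad \sigma_i^-=(t^{-1}q\,U_i\to\one).
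\]
They are mutually inverse and satisfy the braid relations up to homotopy. Isotopic tangles have homotopy equivalent complexes up to a shift. Removing circles and cancelling isomorphisms gives
\begin{equation}\label{eq:shifts}
\begin{gathered}
\sigma_i^\pm\cup_i\simeq(tq^{-2})^{\pm1}\cup_i,\\
\sigma_i^\pm\sigma_{i+1}^\pm\cup_i\simeq(tq^{-1})^{\pm1}\cup_{i+1},\qquad
\sigma_{i+1}^\pm\sigma_i^\pm\cup_{i+1}\simeq(tq^{-1})^{\pm1}\cup_i.
\end{gathered}
\end{equation}
A dot changes sign, up to homotopy, when it passes through a crossing; the homotopy is the reverse saddle. Hence the signed dots $x_j$ slide along the strands of a braid without changing sign.

\subsection{The stable homology as a Hochschild homology}\label{ss:st}

A link $L\subset S^3_g$ is drawn as a planar diagram with $g$ boxes, the $j$-th box containing $2n_j$ parallel strands. The complex of $L$ is obtained by inserting the stable complex of the infinite twist into each box \cite{Wi}. This is a complex of split tangles, and as a complex of bimodules it is a projective resolution of $H_{n_j}$ \cite[Theorem 6.7]{Ro}. (Over $\Z$ the same argument applies, by Corollary \ref{cor:iso} below.)

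Put $H=H_{n_1}\otimes\dots\otimes H_{n_g}$. Let $Y_L$ be the sum of the Khovanov complexes of all links obtained by inserting a split tangle into each box. It is a bounded complex of $H$-bimodules, free of finite rank over $\kk$. Inserting a complex of split tangles amounts to tensoring the corresponding projective bimodules with $Y_L$. Hence $\Hst(L)=\HH_\bullet(H,Y_L)$, and the linear dual of the complex of $L$ has cohomology
\begin{equation}\label{eq:dual}
\Hst(L)^\vee:=\HH^\bullet(H,Y_L^*),\qquad Y_L^*=\Hom_\kk(Y_L,\kk).
\end{equation}
Over a field, $P_L$ is the Poincar\'e series of $\Hst(L)^\vee$. For $g=1$ the complex $Y_L$ is, up to a shift, the complex of a tangle whose closure is $L$.

\section{Results}\label{s:res}

\subsection{The structure of the Hochschild cohomology of $H_n$}

\begin{theorem}\label{th:ring}
Let $\kk=\Q$. The ring $\HH^\bullet(H_n)$ is the quotient of the free graded commutative algebra on $x_1,\dots,x_{2n}$, $a_1,\dots,a_n$, $\theta_1,\dots,\theta_n$, with the bidegrees \eqref{eq:deg}, by the relations
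\begin{gather*}
x_1^2=\dots=x_{2n}^2=0,\qquad x_1+\dots+x_{2n}=0,\\
a_i\,p(x)=\theta_i\,p(x)=0\qquad\text{for homogeneous $p$ of degree $n+1-i$.}
\end{gather*}
With $z_d=\binom{2n}{d}-\binom{2n}{d-1}$, its Poincar\'e series is
\begin{equation}\label{eq:series}
\sum_{d=0}^n z_d\,q^{2d}\prod_{i=1}^{n-d}\frac{1+t^{2i-1}q^{2-2i}}{1-t^{2i}q^{-2i-2}}.
\end{equation}
\end{theorem}

\begin{corollary}
The presentation with the relations \eqref{eq:conj} is false for every $n\ge2$.
\end{corollary}

\begin{proof}
Those relations include $\theta_1x_j=0$, so they make $\HH^1(H_n)$ one-dimensional. By \eqref{eq:series} its dimension is $z_0+\dots+z_{n-1}=\binom{2n}{n-1}$.
\end{proof}

At $t=-1$ only the term $d=n$ of \eqref{eq:series} survives. Its coefficient $z_n$ is the Catalan number, which is the stable invariant of the trivial braid. By \cite[Theorem 6.9]{Ro}, formula \eqref{eq:series} also gives the rational Khovanov homology of the torus link $T(2n,2nm)$ in its top $2m-1$ homological degrees, for all $n$ and $m$.

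\subsection{Finite generation}

\begin{theorem}\label{th:fg}
Let $H=H_{n_1}\otimes\dots\otimes H_{n_g}$, and let $X$ be a bounded complex of finitely generated graded $H$-bimodules.
\begin{enumerate}
\item If $\kk=\Q$, then $\HH^\bullet(H,X)$ is finitely generated over the polynomial ring on the classes $a_1,\dots,a_{n_j}$ of the $g$ factors.
\item For each $n$ there are classes $b_1,\dots,b_n\in\HH^\bullet(H_n)$, defined over $\Z$, with $\deg b_i=t^{2i^2}q^{-2i^2-2i}$, such that the same holds with $b_i$ in place of $a_i$ when $\kk$ is $\Z$ or any field.
\end{enumerate}
\end{theorem}

In particular, over every field the arc algebras satisfy the finite generation hypotheses of the theory of support varieties \cite{EHSST}.

\begin{theorem}\label{th:links}
Let $L\subset S^3_g$ meet the belt spheres in $2n_1,\dots,2n_g$ points, and put $N=n_1+\dots+n_g$. Then $\Hst(L)^\vee$ is a finitely generated module over a polynomial ring in $N$ variables. Moreover:
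\begin{enumerate}
\item Over $\Q$ the product
\[
P_L(t,q)\prod_{j=1}^g\prod_{i=1}^{n_j}\bigl(1-t^{2i}q^{-2i-2}\bigr)
\]
is a Laurent polynomial. Over any field the same is true with the factors $1-t^{2i^2}q^{-2i^2-2i}$. Thus for large $i$ the dimension of $\Hst_{-i}(L)$ is a quasi-polynomial in $i$ of degree less than $N$.
\item A single positive integer annihilates all the torsion of $\Hst(L;\Z)$.
\item If $L$ is a split union of closed braids, one in each summand $S^2\times S^1$, then over $\Q$ the module $\Hst(L)^\vee$ has rank $2^N$. So the number $N$ cannot be lowered.
\end{enumerate}
\end{theorem}

The module structure is defined from a diagram of $L$, and we do not claim that it is a link invariant. We also do not determine the ring $\HH^\bullet(H_n)$ in positive characteristic. There Theorem \ref{th:ring} can fail: in characteristic $2$ the group $\HH^1(H_1)$ is two-dimensional.

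\section{Hochschild cohomology and annular cobordisms}\label{s:ann}

In this section $\kk=\Q$.

\subsection{The action of cobordisms}

Consider the category of closed curves in an annulus with an even number of essential components. Its morphisms are dotted cobordisms in the thickened annulus, modulo the same local relations as before. Each object is the closure of a flat tangle.

Let $X$ and $Y$ be flat tangles on $2m$ and $2n$ strands. Cut a cobordism between their closures along the radial membrane. The result is a pair $(T,f)$, where $T$ is a flat $(2m,2n)$-tangle and $f\colon TX\to YT$ is a morphism. This identifies the annular category with the horizontal trace of the category of flat tangles \cite{BPW,QR}. Explicitly, the annular morphisms are spanned by the pairs $(T,f)$, linear in $f$, subject only to the relations
\begin{equation}\label{eq:trace}
\bigl(T,f\circ(hX)\bigr)=\bigl(T',(Yh)\circ f\bigr)\qquad\text{for }h\colon T\to T',\quad f\colon T'X\to YT.
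\end{equation}
Composition is given by $(T',f')\circ(T,f)=\bigl(T'T,(f'T)\circ(T'f)\bigr)$.

Bending the identity cobordism of $T$ gives morphisms $\eta_T\colon\one\to TT^\vee$ and $\epsilon_T\colon TT^\vee\to\one$. For $\zeta\in\cH(X)$, define $(T,f)_*\zeta\in\cH(Y)$ as the composition
\begin{equation}\label{eq:transfer}
\one\xrightarrow{\ \eta_T\ }TT^\vee\xrightarrow{\ T\zeta T^\vee\ }TXT^\vee
\xrightarrow{\ fT^\vee\ }YTT^\vee\xrightarrow{\ Y\epsilon_T\ }Y.
\end{equation}

\begin{lemma}\label{lm:functor}
Formula \eqref{eq:transfer} makes $\cH$ an additive functor on the annular category. A cobordism acts with homological degree $0$ and $q$-degree $2(n-m)-\chi+2\#\mathrm{dots}$. If $a\in R_n$ and $a'\in R_m$ satisfy $aT=Ta'$, then
\[
(T,f)_*(\zeta a')=\bigl((T,f)_*\zeta\bigr)\,a.
\]
\end{lemma}

\begin{proof}
For $h\colon T\to T'$ let $h^\vee\colon T'^\vee\to T^\vee$ be the rotated cobordism. Isotopies give
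\[
(hT^\vee)\circ\eta_T=(T'h^\vee)\circ\eta_{T'},\qquad
\epsilon_T\circ(Th^\vee)=\epsilon_{T'}\circ(hT'^\vee).
\]
These equalities show that \eqref{eq:transfer} respects \eqref{eq:trace}. It respects composition because $\eta_{T'T}=(T'\eta_TT'^\vee)\circ\eta_{T'}$, and similarly for $\epsilon$. The degree is the sum of the degrees of $\eta_T$, $f$ and $\epsilon_T$. The last claim follows from
\[
(Ta'T^\vee)\circ\eta_T=(aTT^\vee)\circ\eta_T=\eta_T\circ a.\qedhere
\]
\end{proof}

\subsection{The primitive subalgebra}

Let $V$ denote an essential circle, so that $\cH(V^{\otimes2n})=R_n$. A flat $(2m,2n)$-tangle $T$ gives the cobordism $T\times S^1=(T,\mathrm{id})$ and hence a map $T_*\colon R_m\to R_n$. A torus evaluates to $2$. So these maps form a representation of the Temperley--Lieb category with circle value $2$.

Over $\Q$ the idempotent completion of this category is semisimple. Its simple objects $V_l$ are the images of the Jones--Wenzl projectors, and the cup tangles with $2k$ bottom endpoints give a basis of $\Hom(V_{2k},V^{\otimes2n})$; see \cite{KL} and \cite[Appendix A]{Ro}. Put
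\[
M_n=\cH(V_{2n})=\bigcap_i\ker\bigl((\cap_i)_*\colon R_n\to R_{n-1}\bigr),\qquad M_0=\Q.
\]
Then
\begin{equation}\label{eq:decomp}
R_n=\bigoplus_{d=0}^n\ \bigoplus_w w_*(M_{n-d}),
\end{equation}
where $w$ runs over the $z_d$ cup tangles with $d$ cups and $2n$ top endpoints. Each $w_*$ is injective on $M_{n-d}$.

\begin{lemma}\label{lm:r}
The space $M_n$ is a subalgebra of $R_n$. The formula $r(a)=(\cap_i)_*(\xi_ia)$ does not depend on $i$ and defines a degree preserving algebra homomorphism $r\colon M_n\to M_{n-1}$ such that
\[
a\,\cup_i=\cup_i\,r(a),\qquad \cap_i\,a=r(a)\,\cap_i.
\]
For flat tangles $X$ on $2m\le2n$ strands, let $M_n$ act on $\cH(X)$ through $r^{n-m}$. Then all annular cobordisms between the closures of such tangles act $M_n$-linearly.
\end{lemma}

\begin{proof}
By adjunction, $\Ext(\cup_i,\cup_i)\cong\Ext(\one,\cap_i\cup_i)\cong R_{n-1}\otimes\Q[x]/(x^2)$ up to a shift. So for $a\in R_n$ there is a unique expression
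\[
a\,\cup_i=\cup_i\,a'+\xi_i\cup_i a'',\qquad a',a''\in R_{n-1}.
\]
Close the cup into a circle and cap this circle at both ends, with or without a dot. This gives $a'=(\cap_i)_*(\xi_ia)$ and $a''=(\cap_i)_*a$. The same calculation gives $\cap_i\,a=a'\cap_i+a''\cap_i\xi_i$ with the same coefficients.

Thus $a\in M_n$ if and only if, for each $i$, we have $a\,\cup_i=\cup_i\,r_i(a)$ for some $r_i(a)$. In that case $\cap_i\,a=r_i(a)\,\cap_i$ as well. It follows that $M_n$ is a subalgebra and that each $r_i$ is multiplicative. Since $\cap_{i+1}\cup_i=\one$, evaluating $\cap_{i+1}\,a\,\cup_i$ in two ways gives $r_{i+1}(a)=r_i(a)$. For $j\le2n-3$, an isotopy of disjoint caps gives
\[
(\cap_j)_*r(a)=(\cap_j)_*(\cap_{2n-1})_*(\xi_{2n-1}a)
=(\cap_{2n-3})_*\bigl(\xi_{2n-3}(\cap_j)_*a\bigr)=0.
\]
Hence $r(a)\in M_{n-1}$.

Finally, a flat tangle with at most $2n$ endpoints on each side consists of circles and a product $ww'^\vee$. So it intertwines the classes $r^{n-m}(a)$, and Lemma \ref{lm:functor} applies.
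\end{proof}

\section{Properties of the complexes of elementary torus braids}\label{s:braid}

On $2n$ strands, $n\ge1$, consider the complexes
\[
B^\pm=\sigma_1^\pm\sigma_2^\pm\cdots\sigma_{2n-1}^\pm,\qquad F_n=(B^+)^{2n}.
\]
The braid $F_n$ is the full twist. Let $u\colon B^+\to\one$ be the projection onto the identity resolution, and let $v\colon\one\to B^-$ be its inclusion.

\subsection{Braids which act trivially}

The triviality of the two braids in Corollary \ref{cor:iso} is due to Rozansky \cite[Section 7]{Ro}. We include a short proof which works over $\Z$.

\begin{lemma}\label{lm:triv}
Let $\gamma$ be a pure braid on $2n$ strands such that $\gamma\alpha$ is isotopic to $\alpha$ for every crossingless matching $\alpha$. Then $\gamma\cong\one$ in $D_n$ up to a shift.
\end{lemma}

\begin{proof}
It is enough to work over $\Z$. Each $\gamma\alpha$ is homotopy equivalent to a shift of $\alpha$. Since $\gamma$ is invertible, $\Hom(\gamma\alpha,\gamma\beta)\cong\Hom(\alpha,\beta)$, which is nonzero and of finite rank. So all these shifts are equal, and we remove the common shift.

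The homology of the complex $\gamma$ is now a bimodule $E$ in degree zero, and $Ee_\alpha\cong H_ne_\alpha$ for all $\alpha$. Hence $E$ is $H_n$ with the right action twisted by a graded endomorphism $\psi$ which fixes the idempotents. Since $\gamma$ is pure, sliding dots gives $\psi(x_j)=x_j$. The module $\Hom(\alpha,\beta)$ is generated over the dots by its lowest degree part, which has rank one. So $\psi$ acts on it by an integer $\lambda(\alpha,\beta)$, and $\lambda(\alpha,\alpha)=1$.

Suppose that $\beta$ and $\beta'$ differ by a saddle. For every $\alpha$, the saddle acts on $\Hom(\alpha,\beta)$ by a multiplication or a comultiplication, so it acts by a nonzero map. Therefore
\[
\lambda(\alpha,\beta')=\lambda(\beta,\beta')\,\lambda(\alpha,\beta).
\]
Taking $\alpha=\beta'$ gives $\lambda(\beta,\beta')=\pm1$. Any two matchings are connected by saddles, so all values of $\lambda$ are $\pm1$. Now fix $\alpha$. On the generators of $H_n$, the map $\psi$ agrees with conjugation by $\sum_\beta\lambda(\alpha,\beta)e_\beta$. Thus $\psi$ is inner and $E\cong H_n$.
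\end{proof}

\begin{corollary}\label{cor:iso}
In $D_n$ there are isomorphisms
\[
\phi\colon t^{2n}q^{-2n-2}B^-\xrightarrow{\ \cong\ }B^+,\qquad
F_n\cong t^{2n^2}q^{-2n^2-2n}\,\one.
\]
\end{corollary}

\begin{proof}
In the braid $B^+(B^-)^{-1}$, one strand goes around all the others. This braid and the full twist both satisfy the hypothesis of Lemma \ref{lm:triv}, so it remains to find the shifts.

Apply $B^\pm$ to the matching with $n$ unnested cups and use \eqref{eq:shifts}. There is one curl and there are $n-1$ passages of a strand across a cup. In both cases we obtain the same matching, with the shift $(t^nq^{-n-1})^{\pm1}$.

A cup slides through the full twist with two curls and $4n-4$ passages, so
\begin{equation}\label{eq:twistcup}
F_n\cup_i\simeq t^{4n-2}q^{-4n}\cup_iF_{n-1}.
\end{equation}
Iterating this formula gives the second shift.
\end{proof}

\subsection{Two exact sequences}

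Here again $\kk=\Q$.

\begin{proposition}\label{pr:seq}
There are degree preserving $M_n$-linear maps $\delta\colon M_n\to M_{n-1}$ and $\delta'\colon q^4M_{n-1}\to M_n$, with $\ker\delta=\ker r$, and exact sequences of $M_n$-modules
\begin{gather}
0\to t\coker\delta\to\cH(B^+)\xrightarrow{\ u\ }\ker r\to0,\label{eq:plus}\\
0\to\coker\delta'\xrightarrow{\ v\ }\cH(B^-)\to t^{-1}\ker\delta'\to0.\label{eq:minus}
\end{gather}
\end{proposition}

\begin{proof}
\emph{The resolutions.} The resolutions of $B^\pm$ are the increasing products $U_S=\prod_{i\in S}U_i$, where $S\subset\{1,\dots,2n-1\}$. Joining $i$ to $i+1$ for each $i\in S$ divides the strands into consecutive blocks.

A block of $l$ strands contributes one circle to the annular closure, and this circle is essential exactly when $l$ is odd. This is clear for $l\le3$. For larger $l$, the closure of $U_1\cdots U_{l-1}=\cup_1\cap_{l-1}$ is isotopic to that of $\cap_{l-1}\cup_1=U_1\cdots U_{l-3}$. Different blocks lie in disjoint concentric annuli, and each edge of the cube of $B^+$ merges the circles of two adjacent blocks.

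Let $C^\pm$ be the closure of $B^\pm$, a complex in the annular category. Replace each trivial circle by its two summands $1$ and $x$. Every term of $C^\pm$ becomes a sum of shifted objects $V^{\otimes2k}$. When its trivial boundary circles are capped, an edge cobordism consists of spheres and of annuli with essential boundary, and these are isotopic to standard ones. By neck cutting, the edges of $C^+$ act as follows:
\begin{center}
\begin{tabular}{ll}
two odd blocks: & $(\text{cap})\otimes x+(\text{dotted cap})\otimes1$;\\
an odd and an even block: & $1\mapsto\text{identity},\quad x\mapsto\text{dot}$;\\
two even blocks: & multiplication in $\Q[x]/(x^2)$.
\end{tabular}
\end{center}
Write the differential as $d_0+d_1$, where $d_1$ collects the terms with a dot on an annulus. Then $d_0$ preserves the $q$-shift of a summand, while $d_1$ lowers it by $2$. The entries of $d_0$ are Temperley--Lieb morphisms.

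\emph{The homology of $d_0$.} This computation is equivalent to one in \cite{GLW}. Represent $V$ by $\Q v_+\oplus\Q v_-$, where $v_\pm$ has weight $\pm1$. Represent the cap by the symmetric form with $\langle v_+,v_-\rangle=1$ and $\langle v_\pm,v_\pm\rangle=0$, and the cup by the dual tensor. The circle has value $2$, and $V_l$ has weights $l,l-2,\dots,-l$. So this representation is faithful, and an object of the semisimple category is determined by its weights.

Consider the commutative algebra
\[
\Lambda=\Q[v_+,v_-,y]/(v_+^2,v_-^2),
\]
where $v_\pm$ has length $1$, and $y$ has length $2$ and weight $0$. Its part of odd length $l$ is a copy of $V$. Its part of even length $l>0$ has the basis $y^{l/2}$, $v_+v_-y^{l/2-1}$, which we identify with $1$, $x$. By the table above, $d_0$ multiplies adjacent factors in $\Lambda$. So $(C^+,d_0)$ is the length $2n$ part of the reduced bar complex of $\Lambda$. The degree in the cube equals the length minus the bar degree.

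By the K\"unneth formula, $\Tor^\Lambda(\Q,\Q)$ has a basis indexed by the triples $(i,j,e)$ with $i,j\ge0$ and $e\in\{0,1\}$. Such an element has length $i+j+2e$, bar degree $i+j+e$, weight $i-j$ and degree $e$ in $y$. Hence the homology of $(C^+,d_0)$ is $V_{2n}$ in degree $0$ and $V_{2n-2}$ in degree $1$. The latter comes from the summands in which the trivial circle is labelled by $1$.

The complex $C^-$ is obtained by turning all cobordisms upside down. So its $d_0$-homology is $V_{2n}$ in degree $0$ and $V_{2n-2}$ in degree $-1$. The latter comes from the summands labelled by $x$.

\emph{Applying $\cH$.} By the degree formula of Lemma \ref{lm:functor}, the terms of degree $\pm1$ are sums of the spaces
\[
q^{-1}\cH(U_i)=R_{n-1}\oplus q^2R_{n-1},\qquad
q\,\cH(U_i)=q^2R_{n-1}\oplus q^4R_{n-1}.
\]
In each case the first summand is labelled by $1$ and the second by $x$.

Filter $\cH(C^\pm)$ by the $q$-shift of the summands. A complex in a semisimple category is the sum of its homology and a contractible complex. So the first page of the resulting spectral sequence has only two terms. For $C^+$ they are $M_n$ in degree $0$ and $M_{n-1}$ in degree $1$. For $C^-$ they are $q^4M_{n-1}$ in degree $-1$ and $M_n$ in degree $0$.

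Let $\delta$ and $\delta'$ be the only remaining differentials. They are $M_n$-linear by Lemma \ref{lm:r}. The homology of $\cH(C^+)$ consists of $\ker\delta$ and $\coker\delta$, and that of $\cH(C^-)$ consists of $\ker\delta'$ and $\coker\delta'$. The degree zero cycles of $\cH(C^+)$ are the elements of $R_n$ killed by all dotted and undotted caps. Thus $\ker\delta=\ker r$.

Finally, filter $B^\pm$ by homological degree. This gives a spectral sequence of $R_n$-modules with $E_1=\cH(C^\pm)$ which converges to $\cH(B^\pm)$. We have shown that $E_2$ occupies two adjacent columns. So the sequence degenerates, and we obtain \eqref{eq:plus} and \eqref{eq:minus}, whose edge maps are induced by $u$ and $v$.
\end{proof}

\section{Proof of the presentation}\label{s:ring}

In this section $\kk=\Q$.

\subsection{The structure of the primitive subalgebra}

\begin{proposition}\label{pr:M}
The algebra $M_n$ is the free graded commutative algebra on classes $a_1,\dots,a_n$, $\theta_1,\dots,\theta_n$ of bidegrees \eqref{eq:deg}. The map $r$ kills $a_n$ and $\theta_n$, and it sends every other generator to the generator of $M_{n-1}$ with the same name. Moreover, $a_n=u\circ\phi\circ v$.
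\end{proposition}

\begin{proof}
We use induction on $n$, starting from $M_0=\Q$.

By \eqref{eq:minus}, the space $\cH(B^-)$ vanishes in homological degrees below $-1$, and its part of degree $-1$ is contained in $q^4\Q$. Corollary \ref{cor:iso} now gives:
\begin{equation}\label{eq:gap}
\begin{gathered}
\text{$\cH(B^+)$ vanishes in homological degrees below $2n-1$,}\\
\text{and its part of degree $2n-1$ lies in $q$-degree $2-2n$.}
\end{gathered}
\end{equation}

\emph{The map $r$ is surjective.} For $n=1$ this follows from $r(1)=1$, so let $n\ge2$. The maps $r$ and $\delta$ have the same kernel, and all graded pieces are finite-dimensional. Hence $P(\coker r)=P(\coker\delta)$. By \eqref{eq:plus} and \eqref{eq:gap}, the space $\coker r$ vanishes below degree $2n-2$, and in degree $2n-2$ it lies in $q$-degree $2-2n$.

Every generator of $M_{n-1}$ other than $a_{n-1}$ has homological degree below $2n-2$. The generator $a_{n-1}$ has homological degree $2n-2$, but its $q$-degree is $-2n$. So all generators lift to $M_n$, and we give the lifts the same names. Since $r$ is an algebra homomorphism, it is surjective. Consequently $\coker\delta=0$, and $u\colon\cH(B^+)\to\ker r$ is an isomorphism.

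\emph{The map $\delta'$ is zero.} By \eqref{eq:gap}, $\ker r$ vanishes in homological degree $0$. So the part of $M_n$ of homological degree $0$ is $\Q\cdot1$. The element $\delta'(1)$ has bidegree $t^0q^4$, and therefore it is zero. Since $r$ is surjective, $1$ generates $M_{n-1}$ as an $M_n$-module. Thus $\delta'=0$.

\emph{The new generators.} Transport \eqref{eq:minus} by the isomorphism $u\circ\phi$. We obtain an exact sequence of $M_n$-modules
\begin{equation}\label{eq:key}
0\to t^{2n}q^{-2n-2}M_n\to\ker r\to t^{2n-1}q^{2-2n}M_{n-1}\to0.
\end{equation}
The image of $1\in M_n$ is $a_n:=u\circ\phi\circ v$. Let $\theta_n\in\ker r$ be a homogeneous lift of $1\in M_{n-1}$. These two classes have the required bidegrees, and they generate the ideal $\ker r$. Both have positive homological degree. By induction on this degree, the classes $a_1,\dots,a_n,\theta_1,\dots,\theta_n$ generate the algebra $M_n$.

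Finally, $P(M_n)=P(M_{n-1})+P(\ker r)$, so \eqref{eq:key} gives
\[
P(M_n)=\frac{1+t^{2n-1}q^{2-2n}}{1-t^{2n}q^{-2n-2}}\;P(M_{n-1}).
\]
Thus $M_n$ has the same Poincar\'e series as the free graded commutative algebra which maps onto it. That map is therefore an isomorphism.
\end{proof}

\subsection{The full ring}

\begin{proof}[Proof of Theorem \ref{th:ring}]
Let $w$ be a cup tangle with $d$ cups and $2n$ top endpoints. The cobordism $w_*(1)$ is the identity with a tube added for each cup. By neck cutting,
\[
p_w:=w_*(1)=\prod(\xi_i+\xi_j),
\]
where the product is over the pairs of endpoints $(i,j)$ of the cups. This is a homogeneous polynomial of degree $d$ in $x_1,\dots,x_{2n}$. By Lemma \ref{lm:r}, we have $w_*(r^d(a))=p_w\,a$ for all $a\in M_n$. Since $r^d$ is surjective, the decomposition \eqref{eq:decomp} becomes
\begin{equation}\label{eq:final}
R_n=\bigoplus_{d,w}p_wM_n,\qquad
p_wM_n\cong q^{2d}\,M_n/(a_i,\theta_i: i>n-d).
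\end{equation}
This proves \eqref{eq:series}. It also shows that the elements $p_w$ form a basis of $\HH^0(H_n)$.

The relations $x_j^2=0$ hold in $H_n$. So does $\sum x_j=0$, because the two endpoints of each arc of a matching have opposite parities. Hence the algebra $Z=\Q[x]/(x_j^2,\sum x_j)$ maps onto $\HH^0(H_n)$. As a vector space, $Z$ is the cokernel of the raising operator of $\mathfrak{sl}_2$ on $(\Q^2)^{\otimes2n}$. So its part $Z_d$ of polynomial degree $d$ has dimension $z_d$ for $d\le n$, and it vanishes for $d>n$. Therefore $Z\cong\HH^0(H_n)$, which recovers the result of \cite{Kh2}, and the $p_w$ with $d$ cups form a basis of $Z_d$.

By \eqref{eq:final}, the multiplication map $Z\otimes M_n\to R_n$ is surjective with kernel
\[
\bigoplus_d Z_d\otimes(a_i,\theta_i: i>n-d).
\]
Since $Z$ is generated by $Z_1$, this is the ideal generated by $Z_{n+1-i}\,a_i$ and $Z_{n+1-i}\,\theta_i$ for $1\le i\le n$.
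\end{proof}

\section{Proofs of finite generation}\label{s:fg}

\subsection{Lowering the through degree}

Let $\cT_k\subset D_n$ be the thick subcategory generated by the shifts of flat tangles of through degree at most $2k$. Thus $\one\in\cT_n$, and $\cT_0$ consists of perfect complexes of bimodules.

Let $c_1,\dots,c_n\in R_n$ be homogeneous classes of positive even homological degree. We call them a \emph{reducing sequence} if $\Cone(c_k)\,T\in\cT_{k-1}$ for every $k$ and every flat tangle $T$ of through degree $2k$.

\begin{lemma}\label{lm:koszul}
Suppose that each factor of $H=H_{n_1}\otimes\dots\otimes H_{n_g}$ has a reducing sequence. Then for $X$ as in Theorem \ref{th:fg}, the module $\HH^\bullet(H,X)$ is finitely generated over the polynomial ring on all these classes.
\end{lemma}

\begin{proof}
First take one factor. The derived tensor product with $\Cone(c_k)$ is an exact functor. It preserves $\cT_{k-1}$, since it sends an object $Y$ to the cone of $c_kY$. By hypothesis it also sends flat tangles of through degree $2k$ into $\cT_{k-1}$. So it sends $\cT_k$ into $\cT_{k-1}$. Hence the product $\Cone(c_1)\cdots\Cone(c_n)$ lies in $\cT_0$ and is perfect.

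Now list the classes of all factors as $c_1,\dots,c_N$. Put $K_{N+1}=H$, and let $K_i$ be the cone of $c_i$ acting on $K_{i+1}$. Then $K_1$ is the external tensor product of the perfect complexes just constructed, so it is perfect. Therefore $\Ext(K_1,X)$ is finitely generated over $\kk$.

Each $E_i=\Ext(K_i,X)$ is a module over the Noetherian ring $\kk[c_1,\dots,c_N]$ and is bounded below in homological degree. Up to a shift, the long exact sequence of the cone embeds $E_{i+1}/c_iE_{i+1}$ into $E_i$. So if $E_i$ is finitely generated, then so is $E_{i+1}/c_iE_{i+1}$. Since $c_i$ has positive degree, the graded Nakayama lemma shows that $E_{i+1}$ is finitely generated. By induction, so is $E_{N+1}=\HH^\bullet(H,X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fg}]
For (1) we check that $a_1,\dots,a_n$ is a reducing sequence. Circles only contribute direct sums, so let $T=ww'^\vee$ have through degree $2k$. By Lemma \ref{lm:r} and Proposition \ref{pr:M},
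\[
a_kT=w\,(u\circ\phi\circ v)\,w'^\vee,
\]
where $u$, $\phi$ and $v$ are taken on $2k$ strands. The map $\phi$ is an isomorphism. The cones of $u$ and $v$ are homotopy equivalent to bounded complexes of the tangles $U_S$ with $S\ne\emptyset$, and these have through degree less than $2k$. By the octahedral axiom, $\Cone(a_kT)\in\cT_{k-1}$. Now Lemma \ref{lm:koszul} applies.

Part (2) follows from Lemma \ref{lm:koszul} and Proposition \ref{pr:b} below.
\end{proof}

\subsection{The homology of links}

\begin{proof}[Proof of Theorem \ref{th:links}]
Finite generation follows from \eqref{eq:dual} and Theorem \ref{th:fg}. Part (1) is then the Hilbert--Serre theorem.

The $\Z$-torsion of a finitely generated module over a polynomial ring over $\Z$ is a finitely generated submodule. So one positive integer annihilates it. By the universal coefficient theorem, $\Hst(L;\Z)$ and $\Hst(L;\Z)^\vee$ have the same torsion up to regrading. This proves (2).

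By the K\"unneth formula, it is enough to prove (3) for one closed braid on $2n$ strands. The complex $Y_L^*$ has a single summand which is a shift of $\one$. All its other summands are shifts of flat tangles $T=\cup_iT'$. For these we have $a_nT=0$, since $r(a_n)=0$. Localization is exact, so
\[
\Hst(L)^\vee[a_n^{-1}]\cong R_n[a_n^{-1}]
\]
up to a shift. By Theorem \ref{th:ring}, this is a free module of rank $2^n$ over $\Q[a_1,\dots,a_n][a_n^{-1}]$. In particular, for the links in (3) the series $P_L(t,1)$ has a pole of order exactly $N$ at $t=1$.
\end{proof}

\appendix
\section{Integral classes from the full twist}

Here we work over $\Z$, in the homotopy category of complexes of flat tangles. The maps $f_{n,k}$ below are analogues of the eigenmaps of the full twist in \cite{EH}. We obtain them from the following result, stated in Khovanov's standard grading.

\begin{theorem}[{Ren \cite[Theorem 2.1(1) and Corollary 2.2]{Re}}]\label{th:ren}
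Let $1\le k\le n$, and put $h=2(n^2-k^2)$ and $j=4n^2-4n+h+2(n-k)$. The integral Khovanov homology of the positive torus link $T(2n,2n)$ satisfies
\[
\Kh^{h,j}=\Z,\qquad \Kh^{h,j'}=0\ \text{ for }j'<j,\qquad \Kh^{h+1,j'}=0\ \text{ for }j'\le j.
\]
If $k<n$, then the saddle cobordism $T(2n-2,2n-2)\sqcup\bigcirc\to T(2n,2n)$ induces an isomorphism from the corresponding bidegree onto $\Kh^{h,j}$.
\end{theorem}

Let $G_n=\Hom(F_n,\one)$ be the bigraded group of chain maps up to homotopy. It is the cohomology of the dual of the Khovanov complex of $T(2n,2n)$. Under this duality, Khovanov's bidegree $(h,j)$ corresponds to $t^{-h}q^{j-4n^2+4n}$. Put
\[
D_{n,k}=t^{-2(n^2-k^2)}q^{2(n^2-k^2)+2(n-k)}.
\]
By Theorem \ref{th:ren} and the universal coefficient theorem, $G_n$ is $\Z$ in bidegree $D_{n,k}$ and vanishes in bidegree $q^{-2}D_{n,k}$. Let $f_{n,k}$ be a generator of this copy of $\Z$.

A chain map $F_n\to\one$ of bidegree zero is a multiple of the projection onto the identity resolution. So $f_{n,n}$ is this projection up to sign. Its cone is homotopy equivalent to a bounded complex of tangles of through degree less than $2n$.

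\begin{lemma}\label{lm:cone}
For $k<n$ and every $i$, we have $\Cone(f_{n,k})\,\cup_i\simeq\cup_i\,\Cone(f_{n-1,k})$ up to a shift.
\end{lemma}

\begin{proof}
Consider the map $G_n\to\Hom(F_n\cup_i,\cup_i)$ given by $f\mapsto f\,\cup_i$. By adjunction, it is precomposition with the saddle $F_nU_i\to F_n$. So it is dual to the map of a saddle cobordism $T(2n-2,2n-2)\sqcup\bigcirc\to T(2n,2n)$.

First choose $i$ so that this is the saddle of Theorem \ref{th:ren}. By \eqref{eq:twistcup}, the target of our map is
\[
t^{2-4n}q^{4n}\,(G_{n-1}\oplus q^2G_{n-1}),
\]
where the second summand has a dot on the cup. We have $D_{n,k}=t^{2-4n}q^{4n}D_{n-1,k}$. So in bidegree $D_{n,k}$ the second summand vanishes, and the first is generated by $\cup_i\,f_{n-1,k}$. By Theorem \ref{th:ren}, our map is an isomorphism in this bidegree. Thus $f_{n,k}\,\cup_i=\pm\cup_i f_{n-1,k}$ under the equivalence \eqref{eq:twistcup}. This proves the lemma for the chosen $i$.

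By \eqref{eq:shifts}, any other elementary cup is equivalent, up to a shift, to $\gamma\,\cup_i$ for a braid $\gamma$. The full twist is central, so $F_n\gamma\simeq\gamma F_n$. Since $\gamma$ is invertible, $\Hom(F_n\gamma,\gamma)$ is $\Z$ in bidegree $D_{n,k}$, and both $f_{n,k}\gamma$ and $\gamma f_{n,k}$ generate it. Hence $\Cone(f_{n,k})\,\gamma\simeq\gamma\Cone(f_{n,k})$. The claim for $\gamma\,\cup_i$ follows from the claim for $\cup_i$.
\end{proof}

\begin{proposition}\label{pr:b}
Over $\Z$, and hence over any field, $H_n$ has a reducing sequence $b_1,\dots,b_n$ with $\deg b_k=t^{2k^2}q^{-2k^2-2k}$.
\end{proposition}

\begin{proof}
Let $b_k\in R_n$ be the composition of $f_{n,k}$ with the isomorphism of Corollary \ref{cor:iso} between $F_n$ and a shift of $\one$. Its bidegree is
\[
t^{2n^2}q^{-2n^2-2n}D_{n,k}=t^{2k^2}q^{-2k^2-2k},
\]
and its cone is isomorphic to a shift of $\Cone(f_{n,k})$. If $T=ww'^\vee$ has through degree $2k$, then Lemma \ref{lm:cone} gives, up to a shift,
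\[
\Cone(b_k)\,T\cong w\,\Cone(f_{k,k})\,w'^\vee\in\cT_{k-1}.
\]
All the complexes involved are free over $\Z$, so the conclusion is preserved by extension of scalars to a field.
\end{proof}

\end{document}
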